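# The Counting Problem for the Monadic Logic of Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many countable models, up to isomorphism, a monadic second-order sentence has among labelled linear orders. We prove that this number is computable, and we describe the models whenever there are fewer than continuum many. They are countably many exactly when they are finite products of finitely many fixed regular words. If they are uncountably many but fewer than the continuum, they are finite products of ordinal powers and reversed ordinal powers of such words. In this sense, the well-orders account for every failure of Vaught's conjecture for these sentences.

## 1 Introduction

For a monadic second-order sentence $\varphi$ about labelled linear orders, let $I(\varphi)$ be the number of its countable models up to isomorphism. We call the task of finding $I(\varphi)$ the *counting problem*. Over one letter, the finite orders give $\aleph_0$ and the well-orders give $\aleph_1$. Over two letters, the orders of type $\omega$ give $2^{\aleph_0}$. Our main result is that $I(\varphi)$ is computable, and that the models have a very restricted form unless there are continuum many.

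The question has its origin in Vaught's conjecture [20], which says that a countable first-order theory has either countably many or continuum many countable models. For linear orders the first-order picture is well understood. Rubin [15] proved that a complete theory with finitely many labels has one countable model or continuum many. Steel [17] proved the conjecture for infinitary sentences about trees, and Rast [14] classified the isomorphism relations in Rubin's setting. In second-order logic, the well-orders refute the conjecture unless the Continuum Hypothesis holds. Eagle, Hamel, Müller and Tall [6] showed that, consistently, a second-order sentence has $\aleph_2$ countable models while the continuum is $\aleph_3$.

The monadic logic of order lies between these two cases: it defines the well-orders, and it is decidable [12, 16]. This leaves two questions. Does it have counterexamples of any other kind? Can we tell from a sentence how many models it has? We have not seen these questions posed or answered in print, and we know of no earlier counting algorithm even for first-order sentences.

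We answer both. There are countably many models exactly when all of them are finite products of words from one finite set of regular words. Otherwise, either there are $2^{\aleph_0}$ models, or there are $\aleph_1$ and it suffices to add the powers of finitely many regular words by countable ordinals and their reverses. We can decide which case holds and, when the number is finite, compute it.

The list of possible cardinals alone follows from known results. By Rabin's theorem, the models form a $\Sigma^1_2$ set, hence a union of $\aleph_1$ Borel sets, and Burgess's theorem [3] applies to each of these. That argument gives neither a description nor an algorithm.

The closest algorithmic results count objects on a fixed domain. Niwiński [11] computes the cardinality of a regular language of infinite trees. Bárány, Kaiser and Rabinovich [1] eliminate cardinality quantifiers over countable chains, and Kaiser, Rubin and Bárány [8] count the classes of $\omega$-automatic equivalence relations. In these settings, uncountable always means continuum many. Counting up to isomorphism is different, because one word can absorb another, as in $a\,a^\omega=a^\omega$. Thomas [19], Bloom and Ésik [2], and Lohrey and Mathissen [9] handle absorption when they decide whether two given regular words are isomorphic. We need to control it over all models of a sentence at once.

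**Overview.** Section 2 recalls what we need about words and monadic logic. Section 3 finds cuts in regular words that every isomorphism respects. In Section 4, we use them to give sufficient conditions for having uncountably many, or continuum many, models. Section 5 contains the classification, summarized in Table 1, and the algorithm. Both rest on Theorem 11, which we prove in Section 6. Section 7 discusses variations.

## 2 Background

### 2.1 Words

Fix a finite alphabet. A *word* is a countable linear order whose points are labelled by letters. It may be finite, or the empty word $\varepsilon$. We identify isomorphic words, so $=$ denotes isomorphism and cardinalities count isomorphism types.

An *interval* is a convex set of points, and a *factor* is the word that an interval carries. Prefixes and suffixes are defined as usual. A *cut* divides a word into a nonempty prefix and a nonempty suffix. An interval *crosses* the cut if it meets both. Every statement has a *mirror* version, obtained by reversing all orders.

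We write $\prod_{i\in I}w_i$ for concatenation along a countable order $I$. For an ordinal $\alpha$, the words $w^\alpha$ and $w^{-\alpha}$ are the products of copies of $w$ along $\alpha$ and along its reverse.

For a nonempty countable set $B$ of nonempty words, the *shuffle* $\mathrm{Sh}(B)$ is the product along $\mathbb Q$ of members of $B$ in which each member occurs densely. It is unique by a back-and-forth argument. The terms of this product are its *blocks*. For $\sigma=\mathrm{Sh}(B)$ and $z\in B\cup\{\varepsilon\}$, uniqueness gives
$$\sigma=\sigma z\sigma=(\sigma z)^\omega=(z\sigma)^{-\omega}=\mathrm{Sh}(\{\sigma\}).\tag{1}$$

A word is *regular* if it is empty, or is the value of an expression built from letters by concatenation, $t\mapsto t^\omega$, $t\mapsto t^{-\omega}$, and shuffles of finite sets [7]. For a set $F$ of words, $F^*$ is the set of finite products of its members, and
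$$\mathrm{Ord}(F)=\{w^\alpha,\ w^{-\alpha}\mid w\in F,\ 1\le\alpha<\omega_1\}.$$
If $F$ is finite, then $|F^*|\le\aleph_0$ and $|\mathrm{Ord}(F)^*|\le\aleph_1$.

**Lemma 1.** *Every factor of the value of an expression is a finite product of values of its subexpressions.*

*Proof.* We use induction on the expression. A nonempty factor of $t^\omega$ is a factor of some $t^n$, or a suffix of $t$ followed by $t^\omega$. A factor of $\mathrm{Sh}(B)$ is a factor of a block, or has the form $x\,\mathrm{Sh}(B)\,y$ with $x,y$ factors of blocks. The other cases are immediate or symmetric. ∎

Call $F$ *closed* if every factor of a member of $F$ is in $F^*$. By Lemma 1, every finite set of regular words extends to a finite closed one. For closed $F$, both $F^*$ and $\mathrm{Ord}(F)^*$ contain all factors of their members. Indeed, a factor of $w^{\pm\alpha}$ has the form $xw^{\pm\beta}y$, with $\beta\le\alpha$ and $x,y$ factors of $w$.

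### 2.2 Monadic Logic

Sentences use the order, the labels, and quantifiers over points and sets of points. A set of words is *definable* if it is the set of models of a sentence.

Fix a sentence $\varphi$ of quantifier rank at most $r$, where $r\geq1$, and let $L$ be its set of models. The *type* $h(w)$ of a word is the set of sentences of quantifier rank at most $r$ that hold in it. Let $M$ be the set of all types of words. We use the following classical results.

**Theorem 2.**

(a) *It is decidable whether a sentence holds in some word* [12, 16].

(b) *Every nonempty definable set contains a regular word* ([13] with [7]).

(c) *The set $M$ is finite, and one can compute a defining sentence for each type. The type of $\prod_{i\in I}w_i$ depends only on $I$ and the family of types $h(w_i)$* ([16]; see also [4]).

By (c), $M$ is a monoid. It also has operations $m^\omega$, $m^{-\omega}$ and $m^\eta$, where $h(u)^\eta=h(\mathrm{Sh}(\{u\}))$ for nonempty $u$. We write $m\mid n$, and say that $m$ *divides* $n$, if $n\in MmM$. Every element has an idempotent power.

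The use of monadic definitions of regular words goes back to [19].

**Lemma 3.** *For a finite set $F$ of regular words, the sets $F$, $F^*$ and $\mathrm{Ord}(F)^*$ are effectively definable.*

*Proof.* Consider a partition of a word into intervals, indexed by an ordinal, a reversed ordinal, or $\mathbb Q$. Colour the indices with two colours so that no interval with two or more indices is monochromatic. Parity works in the first two cases, and a dense and codense set works in the third. The parts are then the maximal monochromatic intervals, so one set variable codes the partition.

We can therefore quantify over such partitions, specify the order of the parts, and relativize sentences to the parts. Induction on expressions defines each regular word, and the other two sets are defined in the same way. ∎

Hence we can decide equality of regular words, compute their types, and compute the operations of $M$.

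### 2.3 Factors of Models

A type is *live* if it divides the type of a word in $L$. Let $K$ be the set of words of live type. It is definable, and it is exactly the set of factors of words in $L$.

**Lemma 4.** *For regular $x,y$, the map $u\mapsto xuy$ is countable-to-one. Consequently, if $K$ is uncountable, then $|L|=|K|$.*

*Proof.* By symmetry, it suffices to treat $u\mapsto xu$. Fix a word $z$. Its initial segments that are copies of $x$ form a chain, which has a countable cofinal subset $C$. If $xu=z$, then $u$ is the complement of a member $P$ of the chain. Choose $P'\in C$ containing $P$. Then $u$ is $P'\setminus P$ followed by the complement of $P'$. The word $P'\setminus P$ is a factor of $x$, so it is regular. There are only countably many regular words, and so only countably many such $u$.

If $K$ is uncountable, some live type $m$ has $|K|$ words. By Theorem 2(b), there are regular $x,y$ with $xuy\in L$ for every $u$ of type $m$. ∎

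## 3 Regular Words and Hard Cuts

The *rank* $\mathrm{rk}(u)$ of a regular word is the least nesting depth of the three infinite operations in an expression for $u$, with $\mathrm{rk}(\varepsilon)=0$. By Lemma 1, factors of $u$ are regular and have rank at most $\mathrm{rk}(u)$. It follows that $\mathrm{rk}(uv)=\max(\mathrm{rk}(u),\mathrm{rk}(v))$.

The *primes of rank $0$* are the letters. For $d\ge1$, a *prime of rank $d$* is a word of rank exactly $d$ of one of two kinds:

- *periodic*: $t^\omega$ or $t^{-\omega}$, where $\mathrm{rk}(t)=d-1$;
- *dense*: $\mathrm{Sh}(B)$, where $B$ is a finite set of regular words whose largest rank is $d-1$.

By induction on $d$, a nonempty word of rank $d$ is a finite product of primes, at least one of which has rank $d$.

Relative to a level $d$, a word is *light* if it is regular of rank less than $d$. For $d\geq1$, call two points of a word equivalent if the closed interval between them is light. The *classes* of this condensation are intervals, and the classes of a factor are the traces on it of the classes of the whole word. For primes of rank $d$ we have two facts.

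**(P1)** The points of $t^\omega$ form one class. No nonempty suffix of $t^\omega$ is light, since the prefix before it is light.

**(P2)** An interval of $\mathrm{Sh}(B)$ that meets two blocks contains a copy of $\mathrm{Sh}(B)$. So the classes are exactly the blocks. If $x,y$ are light, then a nonempty interval of $x\,\mathrm{Sh}(B)\,y$ with no first and no last class is a copy of $\mathrm{Sh}(B)$.

**Definition 1.** A cut is *$d$-soft* if it is crossed by an interval that is light or is a dense prime of rank $d$. Otherwise it is *$d$-hard*. A cut of a regular word $u$ is an *anchor* if it is $\mathrm{rk}(u)$-hard in $xuy$ for all words $x,y$. A regular word $u$ is *growing* if $uu\ne u$.

Every cut is $0$-hard, and isomorphisms preserve hard cuts. We omit $d$ when it is clear.

**Lemma 5.**

(a) *In any word, an interval that is regular of rank at most $d$ crosses only finitely many $d$-hard cuts.*

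(b) *If the cut between $x$ and $y$ is hard in $xy$, then the other hard cuts of $xy$ are exactly the hard cuts of $x$ and of $y$.*

*Proof.* For (a), write the interval as a finite product of primes. A cut inside one of them is soft: the prime is light, or is dense of rank $d$, or is periodic with all closed intervals light. For (b), an interval that witnesses softness cannot cross a hard cut, so it lies in $x$ or in $y$. ∎

**Lemma 6.** *Let $u$ be a nonempty regular word of rank $d$. Exactly one of the following holds.*

(i) *The word $uu$ has an anchor, and the words $u,u^2,u^3,\dots$ are pairwise distinct.*

(ii) *We have $u=x\tau y$, where $\tau=\mathrm{Sh}(B)$ is a dense prime of rank $d$, the words $x,y$ are light, and $yx\in B\cup\{\varepsilon\}$. In this case $uu=u$, $u^\omega=x\tau$ and $u^{-\omega}=\tau y$.*

*If $u$ has a periodic prime of rank $d$ as a factor, then* (i) *holds.*

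*Proof.* If $uu$ has an anchor, then $u^{2n}$ has at least $n$ hard cuts, while each power has finitely many. So the powers take infinitely many values, which forces them to be pairwise distinct. The equalities in (ii) follow from (1). The two cases are therefore exclusive. If $d=0$, every cut is an anchor, so let $d\ge1$.

Suppose that $u$ has a prime factor $t^\omega$ of rank $d$. Consider the cut of $uu$ at the right end of this factor in the first copy of $u$. In any context, an interval $J$ crossing this cut contains a nonempty suffix of $t^\omega$. By (P1), $J$ is not light. Nor is $J$ a dense prime of rank $d$, since the suffix would then lie in one block and be light. So the cut is an anchor. A factor $t^{-\omega}$ is treated symmetrically.

Otherwise, $u=x_0\sigma_1x_1\cdots\sigma_kx_k$, with $k\ge1$, each $\sigma_i$ a dense prime of rank $d$, and each $x_i$ light. Put $\sigma_{k+1}=\sigma_1$, $z_k=x_kx_0$, and $z_i=x_i$ for $1\le i<k$. Then $uu$ has the factors $\sigma_iz_i\sigma_{i+1}$. In any context, the blocks of $\sigma_i$ and $\sigma_{i+1}$ are classes, and so is $z_i$ if it is nonempty.

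Suppose that the cut at the right end of $\sigma_i$ is not an anchor, and let $J$ witness its softness in some context. Since $J$ contains a copy of $\sigma_i$, it is not light, so it is a dense prime $\mathrm{Sh}(B)$ of rank $d$. Since $J$ has no last class, it extends through $z_i$ into $\sigma_{i+1}$. Comparing classes gives $\sigma_i=\sigma_{i+1}=\mathrm{Sh}(B)$ and $z_i\in B\cup\{\varepsilon\}$. If this happens for every $i$, then (1) gives (ii). ∎

Thus the growing words are those in case (i). Their finite powers are growing too, so by squaring we may assume that a growing word itself has an anchor.

**Corollary 7.** *If $u$ is growing of rank $d$ and $k\ge1$, then $u^{\omega^k}$ and $u^{-\omega^k}$ are periodic primes of rank $d+k$. Conversely, if $t^\omega$ has larger rank than $t$, then $t$ is growing.*

*Proof.* The word $u^\omega$ has infinitely many $d$-hard cuts, so its rank is $d+1$ by Lemma 5(a). It is growing by the last sentence of Lemma 6, and we iterate. The converse follows from case (ii). ∎

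## 4 The Counting Problem and Uncountability

### 4.1 Ordinal Powers

Elements with $g^\omega=g$ are the ordinal idempotents of Colcombet and Sreejith [5]. We need those that contain a growing word.

**Definition 2.** An *ordinal type* is the type $g$ of a growing word such that $g^\omega=g$ or $g^{-\omega}=g$.

**Lemma 8.** *If some ordinal type is live, then there are regular $x,w,y$ such that the words $xw^\alpha y$, or the words $xw^{-\alpha}y$, for $1\le\alpha<\omega_1$, all belong to $L$ and take $\aleph_1$ values.*

*Proof.* By symmetry, let $g^\omega=g$. Then $gg=gg^\omega=g$. Take $w$ of type $g$ with an anchor. By transfinite induction, every $w^\alpha$ has type $g$, since a limit power is an $\omega$-product of smaller powers.

By Lemma 5(a), the $\mathrm{rk}(w)$-hard cuts of $w^\alpha$ form a countable well-order. Its order type is at least $\alpha$, because every copy of $w$ contributes an anchor. So the words $w^\alpha$ take $\aleph_1$ values. Choose regular $x,y$ with $xwy\in L$, and apply Lemma 4. ∎

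### 4.2 Three Patterns

**Definition 3.** A *pattern* for $\varphi$ is one of the following, or its mirror version.

**(A)** Two distinct nonempty regular words $X,Y$ such that all $\omega$-products of $X$ and $Y$ are in $K$, and no word has two different partitions into an $\omega$-sequence of copies of $X$ and $Y$.

**(B)** An idempotent type $e$ such that $e^\omega$ is live, $e^\omega\nmid e$, and some ordinal type divides $e$.

**(C)** A growing word whose type $f$ is live and satisfies $f^\eta=f$.

Pattern (A) is the familiar source of uncountability for languages of $\omega$-words. Typical examples for (B) and (C) are the $\omega$-sums of reversed ordinals and the dense sums of finite orders.

**Proposition 9.** *If $\varphi$ has a pattern, then $I(\varphi)=2^{\aleph_0}$.*

*Proof.* By Lemma 4, it suffices to find $2^{\aleph_0}$ words in $K$.

**(A)** Different sequences over $\{X,Y\}$ have different products.

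**(B)** Let $w$ be a growing word whose ordinal type divides $e$. Choose regular $x_0,y_0$ with $h(x_0wy_0)=e$. For a suitable fixed sign, all words $x_0w^{\pm\omega^k}y_0$ have type $e$. For large $k$, they are growing and have rank $\mathrm{rk}(w)+k$, by Corollary 7 and Lemma 6. After squaring, we obtain words $u_1,u_2,\dots$ of type $e$, with anchors and with strictly increasing ranks.

For a sequence $s$ over $\{1,2\}$, the word $z_s=\prod_i u_i^{s_i}$ has the live type $e^\omega$. Suppose that $z_s=z_t$, where $s$ and $t$ first differ at $i$, say with $s_i=1$ and $t_i=2$. Put $u=u_i$, $d=\mathrm{rk}(u)$ and $x=\prod_{j<i}u_j^{s_j}$.

For a word $z$, let $P(z)$ be the union of its prefixes that are regular of rank at most $d$. Put $\ell=P(u_{i+1})$. Since $\mathrm{rk}(u_{i+1})>d$, we have
$$xu\ell=P(z_s)=P(z_t)=xuu\ell .$$
Split $u=u'u''$ at its anchor. On both sides, the cut after $xu'$ is $d$-hard. By Lemma 5, it has the same finite number of hard cuts before it on both sides. So the isomorphism matches these two cuts, and $u''\ell=u''u\ell$.

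Therefore $u\ell=u(u\ell)$. Iterating this equality shows that $u^\omega$ is a prefix of $u\ell$, and hence of $uu_{i+1}$. That word has type $e$, which contradicts $e^\omega\nmid e$.

**(C)** Let $u$ be the growing word, of rank $d$. By (1), $ff=f$. For an infinite set $S$ of positive integers, the word $z_S=\mathrm{Sh}(\{u^n\mid n\in S\})$ therefore has type $f^\eta=f$.

An interval that meets two blocks contains arbitrarily large powers of $u$. It has infinitely many $d$-hard cuts, so it is not regular of rank at most $d$. Thus the blocks of $z_S$ are its classes at level $d+1$. Since the powers of $u$ are distinct, $z_S$ determines $S$. ∎

## 5 The Computability of Counting

| The sentence has | Its models lie in | $I(\varphi)$ |
|---|---|---|
| no pattern and no live ordinal type | some $F^*$ | finite or $\aleph_0$ |
| no pattern, but a live ordinal type | some $\mathrm{Ord}(F)^*$ and no $F^*$ | $\aleph_1$ |
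| a pattern | no $\mathrm{Ord}(F)^*$ | $2^{\aleph_0}$ |

*Table 1. The three cases. Here $F$ ranges over finite sets of regular words.*

**Theorem 10.** *Let $L$ be the set of countable models of a monadic sentence $\varphi$.*

1. *If $L\subseteq F^*$ for some finite set $F$ of regular words, then $I(\varphi)\le\aleph_0$.*
2. *If case 1 fails but $L\subseteq\mathrm{Ord}(F)^*$ for some such $F$, then $I(\varphi)=\aleph_1$, and $L$ contains a family of ordinal powers as in Lemma 8.*
3. *In all other cases, $I(\varphi)=2^{\aleph_0}$.*

*There is an algorithm that, given $\varphi$, decides which case holds, finds $F$ in the first two cases, and computes $I(\varphi)$.*

### 5.1 An Upper Bound on the Models

The main step is to show that Section 4 lists every source of uncountability.

**Theorem 11.** *If $\varphi$ has no pattern, then $K\subseteq\mathrm{Ord}(F)^*$ for a finite set $F$ of regular words. If, in addition, no ordinal type is live, then we can choose $F$ so that $K\subseteq F^*$.*

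*Sketch of Proof.* It suffices to generate the primes in $K$. Without (C), there are finitely many dense ones. Without (A), a periodic prime $t^\omega$ is determined, up to a prefix of lower rank, by the type and rank of $t$. Without (B), the infinitely many ranks that one type may have are accounted for by the ordinal powers of a single word. The full proof is in Section 6. ∎

A pattern is witnessed by finitely many regular words. The conditions on these words are decidable by Theorem 2 and Lemma 3. So we can search effectively for a pattern. Likewise, we can search for a live ordinal type, and for a set $F$ satisfying either inclusion in Theorem 10.

The next lemma separates cases 2 and 3 even under the Continuum Hypothesis.

**Lemma 12.** *If $L\subseteq\mathrm{Ord}(F)^*$ for a finite set $F$ of regular words, then $\varphi$ has no pattern.*

*Proof.* Provably in ZFC, the inclusion and the existence of a pattern are each equivalent to the termination of a search. If both held, both would still hold in a forcing extension where $2^{\aleph_0}>\aleph_1$. There $L$ would have at most $\aleph_1$ members, contrary to Proposition 9. ∎

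### 5.2 The Algorithm

It remains to distinguish finite sets from countably infinite ones. Because of absorption, long products need not give new words, so we restrict the products that we consider.

**Proposition 13.** *Given $\varphi$ and a finite set $F$ of regular words with $L\subseteq F^*$, we can compute $|L|$.*

*Proof.* We may assume that $\varepsilon\notin F$. Take types of a quantifier rank large enough to define every member of $F$, and let $C$ be the number of these types. A *factorization* of a word is a partition into finitely many intervals, each a copy of a member of $F$. It is *tight* if no interval that is a copy of a member of $F$ crosses more than $C$ of its cuts.

A shortest factorization is tight. Otherwise, some copy of an $f\in F$ crosses more than $C$ cuts. Two of these split it as $f=f_1f_2f_3$, where $f_1$ and $f_1f_2$ have the same type. Then $f_1f_3$ has the type of $f$, so $f_1f_3=f$. Deleting $f_2$ leaves the whole word unchanged and shortens the factorization.

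Also, if a word has a factorization with $n$ parts, then each of its tight factorizations has at most $n(C+1)$ parts. This is because each of the $n$ parts crosses at most $C$ of the cuts.

Let $T$ be the set of finite sequences over $F$ that are tight factorizations of words in $L$. We have shown that taking products maps $T$ onto $L$, and that this map is finite-to-one.

Now mark the parts alternately with $0$ and $1$. Membership in $T$ is expressed by a monadic sentence about the marked product. By Theorem 2(c), a finite automaton that reads the sequence can keep track of the parity and of the type of this product. So $T$ is an effectively regular language of finite words, and we can decide whether it is finite. If it is infinite, then $|L|=\aleph_0$. If it is finite, we list its products and remove repetitions. ∎

*Proof of Theorem 10.* If $\varphi$ has a pattern, then Lemma 12 and Proposition 9 give case 3. If it has no pattern but has a live ordinal type, then Theorem 11 and Lemma 8 give case 2. If it has neither, then Theorem 11 gives case 1.

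The algorithm runs three searches in parallel:

- for a set $F$ with $L\subseteq F^*$;
- for a live ordinal type together with a set $F$ with $L\subseteq\mathrm{Ord}(F)^*$;
- for a pattern.

Exactly one of them succeeds, and it identifies the case. In the first case, we finish with Proposition 13. ∎

## 6 The Proof of Theorem 11

Throughout this section, $\varphi$ has no pattern. We use each lemma also in its mirror version.

**We first show that $K$ contains finitely many dense primes.**

**Lemma 14.** *Each live type contains at most one dense prime.*

*Proof.* Let $f$ be a live type that contains a dense prime. By (1),
$$f=ff=f^\omega=f^{-\omega}=f^\eta.$$
Since there is no pattern (C), every nonempty regular word $u$ of type $f$ has the form $x\tau y$ of Lemma 6(ii). The dense prime $\tau$ has the rank of $u$. It also has type $f$, because $\tau=\tau yx\tau=u^{-\omega}u^\omega$.

Let $\sigma=\mathrm{Sh}(B)$ be a dense prime of type $f$ with least rank $d$. Suppose that there is another, and let $\sigma'=\mathrm{Sh}(B')$ be one with least rank $d'\ge d$. All classes below are taken at level $d$.

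If $d'=d$, apply the first paragraph to $u=\sigma\sigma'$. By (P2), both $\sigma$ and $\sigma'$ equal $\tau$, a contradiction.

So $d'>d$. For $v\in B'$, the word $u=\sigma v\sigma$ has type $f$, because $\sigma'v\sigma'=\sigma'$. Its rank is less than $d'$. By the choice of $d'$, its prime $\tau$ is $\sigma$, and in particular $\mathrm{rk}(u)=d$. As $u$ has no first and no last class, (P2) gives $\sigma v\sigma=\sigma$. Hence every class of $v$ belongs to $B$, and every member of $B$ occurs as a class between any two classes of $v$.

Some $v_0\in B'$ has rank $d'-1\ge d$. It is not light, so it has at least two classes, and therefore every member of $B$ is a class of $v_0$.

Points in different blocks of $\sigma'$ are inequivalent, so the classes of $\sigma'$ are those of its blocks. A copy of $v_0$ lies before each block, after each block, and between any two blocks. Thus the classes of $\sigma'$ belong to $B$, there is no first or last one, and every member of $B$ occurs between any two. So $\sigma'=\mathrm{Sh}(B)=\sigma$, a contradiction. ∎

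**Next, we compare periodic primes of the same rank.**

**Lemma 15.** *Let $u,v$ be growing words with the same rank and the same idempotent type $e$, where $e^\omega$ is live. Then $u^\omega$ and $v^\omega$ have a common nonempty suffix.*

*Proof.* Let $d$ be the rank. After squaring, split $u=u'u''$ and $v=v'v''$ at anchors.

For a nonempty regular word $z$ of rank at most $d$, let $[z]$ be the finite sequence of words into which its $d$-hard cuts divide it. By Lemma 5(b), $[z_1z_2]=[z_1][z_2]$ whenever the cut between $z_1$ and $z_2$ is hard.

Put $p=u''u'$ and $q=v''v'$. Choose $N$ such that $[q]^N$ is at least as long as $[p][q]$, and put
$$z=u''v^{N+1}u'=(u''v')\,q^N\,(v''u').$$
The displayed factors meet at anchors of $v$, so $[q]^N$ occurs in $[z]$. Both $p$ and $z$ begin with $u''$ and end with $u'$. So in any product of copies of $p$ and $z$, consecutive factors meet at an anchor of $u$.

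Suppose that $[p][z]\neq[z][p]$, and put $X=pz$ and $Y=zp$. The sequences $[X]$ and $[Y]$ are distinct and have the same length $n$. In any partition of a word into an $\omega$-sequence of copies of $X$ and $Y$, the boundaries are hard. By Lemma 5(b), they are exactly the $n$-th, $2n$-th, … hard cuts. So the partition is unique.

Moreover, prefixing $u'$ turns any $\omega$-product of $X$ and $Y$ into an $\omega$-product of $u$ and $v$, which has type $e^\omega$. So all these products are in $K$, and we have pattern (A). This is a contradiction.

Therefore $[p]$ and $[z]$ commute, and they are powers of a common finite sequence [10]. Hence $[q]^N$ occurs in $[p]^\omega$. By the Fine–Wilf theorem [10], two infinite sequences with periods $a$ and $b$ that agree on their first $a+b$ terms are equal. So $[q]^\omega$ is a suffix of $[p]^\omega$, and $q^\omega$ is a suffix of $p^\omega$. Finally, $u^\omega=u'p^\omega$ and $v^\omega=v'q^\omega$. ∎

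**We now treat types of unbounded rank.** For each $m\in M$, fix a regular word $b_m$ of type $m$. By Lemma 14, some number $D$ bounds the ranks of all $b_m$ and of all dense primes in $K$.

**Lemma 16.** *Let $t$ be a growing word of rank $d\ge D$ whose type $e$ is idempotent and satisfies $e^\omega\mid e$. Then there are growing words $w,t_0,t_1,\dots$ such that:*

- *$h(w)$ is an ordinal type that divides $e$;*
- *each $t_k$ has type $e$ and rank $d+k$;*
- *each $t_k^\omega$ is a suffix of $w^{\omega^k}$.*

*Proof.* Write $e=m_1e^\omega m_2=m_1e(e^\omega m_2)$. Iterating gives $e=m_1^ne(e^\omega m_2)^n$ for all $n$. Choose $n\geq1$ such that $(e^\omega m_2)^n$ is idempotent. Then $e=e(e^\omega m_2)^n$, so $e=e^\omega m$ for some $m\in M$.

Put $b=b_m$, and define
$$t_0=t,\qquad t_{k+1}=t_k^\omega\,b,\qquad w=b\,t^\omega .$$
Every $t_k$ has type $e$. Since $\mathrm{rk}(b)\le d$, induction with Corollary 7 and Lemma 6 shows that $t_k$ is growing of rank $d+k$. For the same reason, $w$ is growing.

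We have $b\,t_0^\omega=w$, and
$$b\,t_{k+1}^\omega=b\,(t_k^\omega b)^\omega=(b\,t_k^\omega)^\omega .$$
So $b\,t_k^\omega=w^{\omega^k}$ for all $k$. The type $g=me^\omega$ of $w$ satisfies $g^\omega=m(e^\omega m)^\omega=g$. It divides $e$, because $e=ee=e^\omega gm$. ∎

**Lemma 17.** *If the regular words of a live type $m$ have unbounded rank, then some ordinal type divides $m$.*

*Proof.* Take a word of type $m$ and rank $R>D+|M|$. It has a prime factor $p_R$ of rank $R$. This prime is in $K$ and $R>D$, so it is periodic: $p_R=s_R^{\pm\omega}$, where $s_R$ has rank $R-1$. Next, take a prime factor of $s_R$ of rank $R-1$, and continue. We obtain periodic primes $p_i=s_i^{\pm\omega}$ of rank $i$, for $D<i\le R$, such that $p_i$ is a factor of $s_j$ whenever $i<j$.

Two of them have the same type, say $p_i$ and $p_j$ with $i<j$. By symmetry, let $p_j=s_j^\omega$. Let $t$ be a finite power of $s_j$ with idempotent type $e$. By Corollary 7, $t$ is growing, and its rank is $j-1\ge D$.

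Since $p_i$ is a factor of $t$ and has type $h(p_j)=e^\omega$, we have $e^\omega\mid e$. By Lemma 16, an ordinal type divides $e$, and $e$ divides $m$. ∎

**Finally, we construct $F$.** We start with the letters and the dense primes in $K$. For each idempotent $e$ such that $e^\omega$ is live, let $R_e$ be the set of ranks of growing words of type $e$.

- If $R_e$ is finite, then for each $d\in R_e$ we choose a growing word $t$ of type $e$ and rank $d$, and add $t^\omega$ to $F$.
- If $R_e$ is infinite, then an ordinal type divides $e$, by Lemma 17. Since there is no pattern (B), we have $e^\omega\mid e$. We apply Lemma 16 to a growing word of type $e$ and rank $d\ge D$, and add the resulting $w$ to $F$. The finitely many ranks in $R_e$ below $d$ are treated as in the first case.

We do the same for the mirror versions, and extend $F$ to a finite closed set of regular words. Let $W=F^*$ if the second case never occurs, and let $W=\mathrm{Ord}(F)^*$ otherwise. The second case requires a live ordinal type, so it suffices to prove that $K\subseteq W$.

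The set $W$ is closed under factors and finite products. By construction, for each $e$ as above and each $d\in R_e$, some growing word $v$ of type $e$ and rank $d$ has $v^\omega\in W$.

We show by induction on rank that every regular word in $K$ belongs to $W$. It suffices to consider primes, and the letters and dense primes are in $F$. By symmetry, the remaining case is a periodic prime $t^\omega\in K$ of rank $d+1$.

The word $t$ is growing of rank $d$. Replacing it by a finite power, we may assume that its type $e$ is idempotent. Choose $v$ as above for $e$ and $d$. By Lemma 15, $t^\omega=xs$, where $s$ is a nonempty suffix of $v^\omega$. Thus $s\in W$. The word $x$ is a prefix of some $t^n$, so it belongs to $K$ and has rank at most $d$. By induction $x\in W$, and therefore $t^\omega\in W$.

The set $K\setminus W$ is definable by Lemma 3, and it contains no regular word. By Theorem 2(b), it is empty. ∎

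## 7 Variations and Other Considerations

### 7.1 First-Order Sentences

A first-order sentence has countably many or continuum many completions. By Rubin's theorem [15], it therefore has countably many or continuum many countable models. As in Lemma 12, this excludes case 2 of Theorem 10. Our algorithm decides between the two remaining cases, and so makes Vaught's conjecture effective for first-order sentences about labelled linear orders.

### 7.2 Complete Theories

Rubin's alternative of one or continuum many models fails for complete monadic theories, for a reason unrelated to ordinals.

**Proposition 18.** *Some complete monadic theory of words over two letters has exactly three countable models.*

*Proof.* Let $v$ be a non-regular word of order type $\omega$. By Theorem 2(b), for each $n$ some regular word $v_n$ of order type $\omega$ agrees with $v$ up to quantifier rank $n$. By Lemma 3, no word occurs infinitely often in this sequence. Passing to a subsequence, we may assume that the $v_n$ are distinct.

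Put $w=\prod_n\mathrm{Sh}(\{v_n\})$ and $z=\mathrm{Sh}(\{v\})$. At any fixed quantifier rank, almost all terms of the product have the type of $z$. By (1), the words $w$, $wz$ and $wvz$ have the same theory.

Call a maximal interval whose points are finitely far apart a *run*. The three words are distinct: the runs equal to $v$ are absent in $w$, have no first member in $wz$, and have a first member in $wvz$.

The theory says that the runs have order type $\omega$ and are densely ordered, with no last run. For each $n$, it also says that the runs equal to $v_1,\dots,v_n$ form a prefix $\mathrm{Sh}(\{v_1\})\cdots\mathrm{Sh}(\{v_n\})$, and that all other runs agree with $v$ up to quantifier rank $n$. So every countable model is $wy$, where every run of $y$ has the theory of $v$ and hence equals $v$. Thus $y$ is $\varepsilon$, $z$ or $vz$. ∎

### 7.3 Complexity and More Structures

Deciding whether $I(\varphi)=0$ is already non-elementary [18]. Our algorithm uses unbounded searches, and we have not derived a bound on its running time. A bound on the size of a smallest pattern in terms of $|M|$ would be a first step.

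Steel's theorem and Rabin's theorem both apply to trees, so the counting problem makes sense there too. Our proof does not cover that case, because it relies on the finite rank of regular words, and a regular tree can contain itself along many branches.
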